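# The smallest self-bound bosonic cloud beyond the Gaussian approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many atoms a Bose condensate with finite range attraction and contact repulsion needs in order to survive the removal of its trap. For the Gross–Pitaevskii model of ⁷Li, a Gaussian calculation and numerical integration suggested about 234 atoms. We prove that every cloud of at most 221 atoms ends in free expansion, whatever its initial shape and energy. We also prove that a self-bound local minimum of the energy exists from 238 atoms on. Without repulsion, the survival threshold lies between 0.92 and 0.97 times the binding threshold, where the best previous window was from 0.5 to 1 and concerned stationary states only. The proofs rest on a sharp comparison theorem: for a class of attractive interactions, the Gaussian approximation overestimates the binding threshold by less than 4.2%, and the Yukawa interaction is the worst case.

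## 1. INTRODUCTION

A condensate with a purely local attraction has no stable equilibrium in free space. Parola, Salasnich and Reatto$^{1,2}$ found that this changes for the finite range interaction

$$v_{\rm eff}(k)=\frac{4\pi\hbar^2}{m}\Big[a_R+\frac{a_T-a_R}{1+k^2r_e^2}\Big],\qquad a_T<0\le a_R .$$

For ⁷Li they took $a_T=-27$, $a_R=6.6$ and $r_e=10^3$ Bohr radii. From a Gaussian trial function and from simulations of released clouds, they concluded$^2$ that about 234 atoms are needed to stop the expansion.

Three thresholds should be distinguished. States of negative energy exist above the binding threshold $N_b$. Stationary states first appear at $N_s$. Finally, $N_d\le N_s$ is the infimum of the atom numbers for which some solution fails to expand freely.

Ikoma and Myśliwy$^3$ proved for a class of non local interactions that metastable states occur slightly below $N_b$. For $a_R=0$, Chen and Wang$^4$ proved uniqueness of the positive solution at each chemical potential. Again for $a_R=0$, Lv and Zhang$^5$ computed $N_b$ exactly and showed that $N_b/2<N_s<N_b$. These results give no lower bound on $N_d$, because a cloud could stay localized without being stationary.

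Here we prove that

$$221<N_d\le N_s<238,\qquad 243<N_b<255\qquad ({}^7{\rm Li}), \tag{1}$$

$$0.92\,N_b<N_d\le N_s<0.97\,N_b\qquad (a_R=0). \tag{2}$$

No symmetry is assumed for the cloud.

We measure lengths in units of $r_e$ and time in units of $2mr_e^2/\hbar$. With the trap off, the Gross–Pitaevskii (GP) equation becomes

$$i\partial_t\psi=-\Delta\psi-(K*|\psi|^2)\psi,\qquad K=Y_1-\gamma\delta,\qquad Y_\mu=\frac{e^{-\mu r}}{4\pi r}, \tag{3}$$

where $\gamma=a_R/(a_R-a_T)$. The norm is $n=\|\psi\|^2=8\pi(a_R-a_T)N/r_e$, and unlabelled norms are in $L^2(\mathbb R^3)$. For ⁷Li, $\gamma=11/56$ and $n=0.84446\,N$.

For a kernel $J$ we write

$$T[u]=\int|\nabla u|^2,\qquad W_J[u]=\int (J*|u|^2)|u|^2,\qquad n[J]=\inf_{W_J[u]>0}\frac{2\|u\|^2\,T[u]}{W_J[u]} .$$

The energy is $T-W_K/2$, so $N_b$ corresponds to $n[K]$. The expansion will be governed by the virial kernel

$$L=\tfrac12(1+r)Y_1-\tfrac32\gamma\delta,\qquad \hat L=\frac1{2(1+q)}+\frac1{(1+q)^2}-\frac{3\gamma}2,\qquad q=k^2 .$$

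## 2. CONDENSATE ENERGY AND GAUSSIAN STATES

We begin with the variational approximation. The normalized Gaussian with $|u|^2\propto e^{-r^2/2a}$ has $T=3/(4a)$ and interaction

$$G_J(a)=(2\pi)^{-3}\int \hat J\,e^{-aq}\,d^3k .$$

Restricting the infimum in $n[J]$ to Gaussians gives $n_G[J]=3/(2\max_a aG_J(a))$. The Gaussian energy is stationary in $a$ when $2T=nG_L$, so the estimate of Ref. 2 corresponds to $n_G[L]$. Clearly $n[J]\le n_G[J]$. We need an inequality in the other direction.

Two cases are known exactly. Let $R$ and $Q$ be the positive decaying solutions of $-\Delta R+R=R^2$ and $-\Delta Q+Q=Q^3$. The sharp inequalities of Lv and Zhang$^5$ and of Weinstein$^6$ are

$$W_{Y_\mu}[u]\le\frac{2\|u\|^2\,T[u]}{\mu\|R\|^2},\qquad W_\delta[u]\le\frac{4\|u\|\,T[u]^{3/2}}{3\sqrt3\,\|Q\|^2}. \tag{4}$$

Their constants exceed the best Gaussian values by the factors

$$\kappa_R=\frac{n_G[Y_1]}{\|R\|^2},\qquad \kappa_Q=\frac{4\pi^{3/2}}{\|Q\|^2}.$$

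By scaling, the first factor is the same for every $\mu$.

We call $J$ *admissible* if $\hat J=\int_0^\infty w(s)e^{-sq}ds$ with a nonzero, integrable, log-concave weight $w\ge0$. In that case

$$G_J(a)=(4\pi)^{-3/2}\int_0^\infty w(s)(s+a)^{-3/2}ds .$$

We also define $\Phi_J(T)=\sup\{W_J[u]:\ \|u\|\le1,\ T[u]\le T\}$.

**Comparison theorem.** *Every admissible kernel satisfies*

$$n[J]\ge n_G[J]/\kappa_R, \tag{5}$$

*with equality for the Yukawa kernel. Moreover, at any $a$ where $p=-aG_J'/G_J\ge1$,*

$$\Phi_J\Big(\frac3{4a}\Big)\le\big[(3-2p)\kappa_R+(2p-2)\kappa_Q\big]\,G_J(a). \tag{6}$$

The proof has three steps.

*The maximizer.* The kernel $J$ is integrable and strictly decreasing in $r$. By rearrangement$^7$ and the compact embedding of radial $H^1$ functions in $L^4$, the supremum $\Phi_J(T)$ is attained at a radial nonincreasing $u\ge0$. It satisfies

$$-\lambda_1\Delta u+\lambda_2u=Vu,\qquad V=J*u^2,\qquad \lambda_1,\lambda_2\ge0 .$$

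If $\lambda_1=0$, then $V$ is constant on a ball, whereas it is strictly decreasing. If $\lambda_2=0$, then $u$ is superharmonic, so $u\ge c/r$ at large $r$ and $u\notin L^2$. Both multipliers are therefore positive. Elliptic regularity gives $u>0$ and $u\in H^k$ for all $k$.

*The maximizer is a superposition of Gaussians.* We adapt the argument given by Chen and Wang$^4$ for the Yukawa kernel. In this step we multiply $J$ by a constant so that $\lambda_1=1$.

Put $D=-r^{-1}d/dr$, $u_\ell=r^\ell D^\ell u$ and $V_\ell=r^\ell D^\ell V$. Let $J_\ell$ denote convolution with $J$ in the sector of angular momentum $\ell$. For a Gaussian $e^{-cr^2}$ this operator has the radial kernel

$$4\pi e^{-c(r^2+r'^2)}\,i_\ell(2crr'),$$

where $i_\ell$ is the modified spherical Bessel function. Since $J$ is a positive superposition of Gaussians, $0<J_\ell(r,r')\le J_1(r,r')$ for $\ell\ge1$.

A homogeneous harmonic polynomial $H$ of degree $\ell$ satisfies $H(\nabla)f=(-1)^\ell H\,D^\ell f$ for radial $f$. Applying $H(\nabla)$ to the equations for $V$ and $u$ gives

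$$V_\ell=J_\ell\sum_{i=0}^{\ell}\binom\ell i u_iu_{\ell-i},\qquad 
{\cal H}_\ell u_\ell=\sum_{0<i<\ell}\binom\ell i\big[V_iu_{\ell-i}+uJ_\ell(u_iu_{\ell-i})\big], \tag{7}$$

where

$${\cal H}_\ell f=-f''-\frac2rf'+\Big[\frac{\ell(\ell+1)}{r^2}+\lambda_2-V\Big]f-2uJ_\ell(uf).$$

In particular ${\cal H}_1u_1=0$. The maximum principle shows that $u_1=-u'$ is strictly positive for $r>0$. For $f=u_1\xi$ we obtain, with the measure $r^2dr$,

$$\langle f,{\cal H}_1f\rangle=\int u_1^2\,\xi'^2+\iint J_1(r,r')\,(uu_1)(r)\,(uu_1)(r')\,[\xi(r)-\xi(r')]^2\ge0 .$$

This inequality extends from $C_c^\infty(0,\infty)$ to radial $H^1$ functions by density and Hardy's inequality. Hence, for $\ell\ge2$ and $f\ge0$,

$$\langle f,{\cal H}_\ell f\rangle\ge\langle f,{\cal H}_1f\rangle+4\int\frac{f^2}{r^2}\ge4\int \frac{f^2}{r^2}.$$

Suppose that $u_i\ge0$ for all $i<\ell$. Then ${\cal H}_\ell u_\ell\ge0$ by Eq. (7). Take $f=\max(-u_\ell,0)$. Since $J_\ell$ has a positive kernel,

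$$0\le\langle f,{\cal H}_\ell u_\ell\rangle\le-\langle f,{\cal H}_\ell f\rangle ,$$

so $f=0$. By induction, $u$ is completely monotone as a function of $r^2$.

Bernstein's theorem now shows that $u$ is a positive superposition of centered Gaussians. Products and Fourier transforms preserve this property. Thus $\rho=u^2$ satisfies $\hat\rho^{\,2}=\int e^{-aq}dP(a)$ with a positive measure $P$ on $(0,\infty)$, and

$$W_{J'}[u]=\int G_{J'}(a)\,dP(a)\qquad\text{for }J'=J,\ Y_\mu,\ \delta. \tag{8}$$

It is therefore enough to compare these kernels on Gaussians.

*Comparison on Gaussians.* Fix $a_0$ with $p\ge1$. The integral formula for $G_J$ shows that $p<3/2$. Choose $\mu$ so that $aG_{Y_\mu}(a)$ is maximal at $a_0$. Then define $c_1>0$ and $c_2\ge0$ by

$$c_1G_{Y_\mu}(a_0)=(3-2p)G_J(a_0),\qquad c_2G_\delta(a_0)=(2p-2)G_J(a_0).$$

The logarithmic slopes of $G_{Y_\mu}$ and $G_\delta$ at $a_0$ are $-1$ and $-3/2$. Hence $F=c_1G_{Y_\mu}+c_2G_\delta-G_J$ satisfies $F(a_0)=F'(a_0)=0$.

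We show that $F\ge0$ everywhere by a classical sign change argument.$^8$ We have

$$(4\pi)^{3/2}F(a)=\int(s+a)^{-3/2}d\nu(s),\qquad d\nu=c_2\,\delta_0+\big(c_1e^{-\mu^2s}-w\big)ds .$$

By log-concavity, $\nu\le0$ on an interval $(s_1,s_2)$ and $\nu\ge0$ outside it. Put $z=1/(s+a_0)$, with $z=0$ at $s=\infty$. Then

$$(s+a)^{-3/2}=z^{3/2}\,[1+(a-a_0)z]^{-3/2},$$

and the last factor is convex in $z$.

The conditions at $a_0$ say that $\int z^{3/2}d\nu=\int z^{5/2}d\nu=0$. We may thus subtract from the convex factor its chord through $z(s_1)$ and $z(s_2)$ without changing $F$. What remains has the sign of $\nu$, so $F\ge0$.

By Eq. (8), the maximizer for any $T$ obeys

$$W_J[u]\le c_1W_{Y_\mu}[u]+c_2W_\delta[u].$$

For $T=3/(4a_0)$, Eq. (4) turns this into Eq. (6).

Finally, let $a_0$ maximize $aG_J(a)$. Such a point exists because $w$ is bounded and integrable, so that $aG_J$ vanishes at $0$ and at $\infty$. Then $p=1$, $c_2=0$ and $c_1/n_G[Y_\mu]=1/n_G[J]$. Equation (4) gives $\Phi_J(T)\le2\kappa_RT/n_G[J]$ for every $T$. This is Eq. (5), and the proof is complete.

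## 3. CONDENSATE SELF-BOUND STATES

All the Gaussian integrals we need reduce to

$$y(A)=\int_0^\infty \frac{e^{-s}\,ds}{(s+A)^{3/2}}=\frac2{\sqrt A}-2\sqrt\pi\,e^A\,{\rm erfc}\sqrt A,\qquad y'=y-A^{-3/2}.$$

For $\sqrt A=0.8,\ 1.4,\ 1.84,\ 2,\ 3$ its values are

$$0.76618,\quad 0.22776,\quad 0.11700,\quad 0.094646,\quad 0.032124 .$$

Since $G_{Y_1}=(4\pi)^{-3/2}y$, the relevant Yukawa constant is $y_*=\max Ay(A)>0.4903$.

The only other numerical inputs are two constants from the literature. The cubic bounce action$^9$ is $\|R\|^2/27\simeq4.85$, and the quartic instanton integral$^{10}$ is $4\|Q\|^2\simeq75.59$. We use only $\|R\|^2>130.8$ and $\|Q\|^2>18.8$, which give

$$\kappa_R<1.042,\qquad\kappa_Q<1.185 .$$

We first derive lower bounds. For $a_R=0$ the kernel $L$ is admissible, with $w=(\frac12+s)e^{-s}$, and

$$(4\pi)^{3/2}aG_L(a)=\sqrt a-a^2y(a).$$

At a critical point the right side equals $3\sqrt a/(2a+4)$, which is at most $3/(4\sqrt2)$. Since $n[K]=\|R\|^2$, Eq. (5) yields

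$$n[L]\ge\tfrac{4\sqrt2}{3}\,y_*\,n[K]>0.92\,n[K]\qquad(a_R=0). \tag{9}$$

This ratio does not depend on the two quoted constants.

For $a_R>0$ we replace $K$ and $L$ by admissible kernels with larger Fourier transform. This can only increase $W$ and $\Phi$. Both $\hat K$ and $\hat L$ have the form

$$\hat Z=h\,\frac{(1+\alpha q)(1-\beta q)}{(1+q)^2},\qquad \alpha\beta=g\equiv\frac{\gamma}{1-\gamma}.$$

For $K$ we have $h=1-\gamma$ and $\alpha=1$. For $L$ we have $h=\frac32(1-\gamma)$ and $\alpha-\beta=(1-5g)/3$, with $0<\alpha<1$. Replacing $1-\beta q$ by $e^{-\beta q}$ gives an admissible majorant for every $\gamma<1$.

For ⁷Li there is a closer majorant, whose weight is a shifted exponential:

$$\hat J=\frac{h\,e^{-d\tau q}}{1+\tau q},\qquad \tau^2=2-\alpha^2-\beta^2,\qquad(1+d)\tau=2+\beta-\alpha. \tag{10}$$

The parameters are listed in Table 1. For $q\ge1/\beta$ we have $\hat Z\le0<\hat J$. For $q<1/\beta$,

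$$\frac{\partial}{\partial q}\ln\frac{\hat Z}{\hat J}=q^2\Big[\frac{\alpha^3}{1+\alpha q}+\frac{\tau^3}{1+\tau q}-\frac{\beta^3}{1-\beta q}-\frac2{1+q}\Big].$$

The bracket is negative for $K$ because $\alpha=1$ and $\tau<1$. It is negative for $L$ because $\alpha<\beta$ and $1<\tau^3<2$. Since $\hat Z(0)=\hat J(0)$, we conclude that $\hat Z\le\hat J$.

For this kernel $G_J(a)=h(4\pi\tau)^{-3/2}y(A)$ with $A=d+a/\tau$. Equation (5) therefore gives

$$n[Z]\ge\frac{\|R\|^2\,y_*\sqrt\tau}{h\,\max f},\qquad f(A)=(A-d)\,y(A). \tag{11}$$

To bound the maximum, put $x=A-d>0$ and note that

$$f'=\Big(1+\frac1x\Big)(f-f_0),\qquad f_0=\frac{x^2}{(x+1)A^{3/2}} .$$

The function $f_0$ increases while $x^2<(1+2d)x+4d$ and decreases afterwards. At the maximum of $f$ we have $f=f_0$ and $f''\le0$, hence $f_0'\ge0$.

Suppose that $f(A_1)<f_0(A_1)$ at a point where $f_0$ is increasing. Then $f$ keeps decreasing, and stays below $f_0$, up to the peak of $f_0$. The maximum of $f$ must lie before $A_1$, and so $\max f<f_0(A_1)$.

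| $Z$ | $h$ | $\alpha$ | $\beta$ | $\tau$ | $d$ | $\sqrt{A_1}$ | $f(A_1)$ | $f_0(A_1)$ |
|---|---|---|---|---|---|---|---|---|
| $K$ | 45/56 | 1 | 11/45 | 0.96966 | 0.28338 | 1.4 | 0.3819 | 0.38274 |
| $L$ | 135/112 | 0.45876 | 0.53284 | 1.22704 | 0.69031 | 1.84 | 0.3153 | 0.31558 |

*Table 1. Parameters of the majorant (10) for ⁷Li. In both rows $f_0$ is increasing at $A_1$.*

Inserting these values in Eq. (11) we find

$$n[K]>205.3,\qquad n[L]>186.7\qquad({}^7{\rm Li}). \tag{12}$$

These norms correspond to more than 243 and more than 221 atoms.

We now turn to upper bounds. As in Ref. 3, we minimize the energy behind a barrier in the kinetic energy. The new point is that Eq. (6) makes the barrier quantitative.

*Suppose that a normalized $v$ has $T[v]>T_1>0$ and*

$$n\,\big(W_K[v]-\Phi_K(T_1)\big)>2\,\big(T[v]-T_1\big). \tag{13}$$

*Then the energy has a local minimum at fixed norm $n$.*

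To prove this, note that rearrangement preserves the contact term. Radial compactness then shows that $\Phi_K(T)$ is attained and is upper semicontinuous in $T$. Also $0\le\Phi_K(T)\le C\sqrt T$.

The function $n\Phi_K(T)/2-T$ therefore has a maximum on $T\ge T_1$, at some $T_*$. By Eq. (13), $T_*>T_1$ and $\Phi_K(T_*)>0$. Let $u$ attain $\Phi_K(T_*)$. Then $T[u]=T_*$, since otherwise a smaller $T$ would do better.

It follows that $u$ minimizes $T-nW_K/2$ among all functions with norm at most 1 and kinetic energy at least $T_1$. Along $\sqrt s\,u$ this expression is strictly concave in $s$, which excludes $\|u\|<1$. Thus $\sqrt n\,u$ is the required local minimum, and it is a stationary solution of Eq. (3).

As trial function we take $v\propto(1+br/2)e^{-br/2}$, a form familiar from Pekar's polaron theory. It has $T[v]=3b^2/28$. Its density has the Fourier transform $(\zeta^3+6\zeta^4)/7$, with $\zeta=(1+q/b^2)^{-1}$. Therefore

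$$W_K[v]=\frac{b\,(j_6+12j_7+36j_8)-\gamma b^3(e_6+12e_7+36e_8)}{196\,\pi}.$$

Here $e_i=\frac2\pi\int_0^\infty k^2(1+k^2)^{-i}dk$, and $j_i$ is the same integral with an extra factor $(k^2+b^{-2})^{-1}$. They are given by

$$e_2=\frac12,\qquad e_{i+1}=\frac{2i-3}{2i}\,e_i,\qquad j_1=\frac b{1+b},\qquad j_i=\frac{j_{i-1}-e_i}{1-b^{-2}} .$$

For ⁷Li we choose $b=5/3$, so that $T[v]=25/84$ and $W_K[v]>2.773\times10^{-3}$. This already gives $n[K]<214.7$, that is, $N_b<255$.

For the barrier we apply Eq. (6) to the majorant of $K$ at $A=9$. There $T_1>0.0887$, $p=1.333$ and $G_J=6.069\times10^{-4}$, so that $\Phi_K(T_1)<6.91\times10^{-4}$. Condition (13) holds for all $n\ge200.7$, and in particular for all $N\ge237.7$.

For $a_R=0$ we choose $b=5/2$, so that $T[v]=75/112$ and $W_K[v]>0.010052$. We apply Eq. (6) to $Y_1$ at $a=4$, where $T_1=3/16$ and $p=1.283$. It gives $\Phi_K(T_1)<0.002387$. Condition (13) then holds for all $n\ge126$, and $126<0.97\,\|R\|^2$.

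This proves all the upper bounds in Eqs. (1) and (2).

## 4. CONDENSATE EXPANSION

It remains to connect $n[L]$ with the dynamics after the trap is removed.

**Expansion theorem.** *Let $0\le\gamma<1$, and let $\psi(0)\in H^1(\mathbb R^3)$ have $n<n[L]$. Then there is $\psi_+\in H^1$ such that*

$$\|\psi(t)-e^{it\Delta}\psi_+\|_{H^1}\to0\qquad(t\to\infty).$$

Together with Eqs. (9) and (12), this gives the lower bounds on $N_d$. A virial threshold for scattering is known for the local cubic–quintic equation.$^{11}$ Our proof adapts the interaction Morawetz method of Dodson and Murphy$^{12}$ to the kernel $K$.

The local theory of Eq. (3) and its conservation laws are standard.$^{13}$ Since $W_K\le Cn^{3/2}T^{1/2}$, the solution is global and bounded in $H^1$. The constants below may depend on this bound and on $n$.

*The density decays on average.* Let $\chi$ be smooth, radial and nonincreasing, equal to 1 for $r\le1$ and to 0 for $r\ge2$. For $\Lambda\ge1$ define a radial weight $S$ by

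$$S'(r)=\int_0^r\chi(s/\Lambda)^2ds ,$$

and write $\chi_y(x)=\chi(|x-y|/\Lambda)$. The Hessian of $S$ has eigenvalues $S''$ and $S'/r$. It equals the identity for $r\le\Lambda$, and it lies between $\chi(r/\Lambda)^2$ and $2\Lambda/r$.

With $u=|\psi|$, $\rho=u^2$ and ${\bf j}=2\,{\rm Im}\,\bar\psi\nabla\psi$, put

$$I(t)=\iint\rho(y)\,\nabla S(x-y)\cdot{\bf j}(x)\,dx\,dy,\qquad |I|\le C\Lambda .$$

The local conservation laws are

$$\partial_t\rho=-\nabla\cdot{\bf j},\qquad 
\partial_tj_k=-4\partial_l\,{\rm Re}(\partial_k\bar\psi\,\partial_l\psi)+\partial_k\Delta\rho+2\rho\,\partial_k(K*\rho).$$

They give $\dot I=I_1+I_2-\iint\Delta^2S(x-y)\rho(x)\rho(y)$, where

$$I_1=\iint \partial_k\partial_lS(x-y)\big[4\rho(y)\,{\rm Re}(\partial_k\bar\psi\,\partial_l\psi)(x)-j_k(x)j_l(y)\big],$$

$$I_2=\int dy\,\rho(y)\Big\{\iint\rho(x)\rho(z)\big[\nabla S(x-y)-\nabla S(z-y)\big]\cdot\nabla Y_1(x-z)+\gamma\int\Delta S(x-y)\rho(x)^2\Big\}.$$

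The identity holds for $H^1$ solutions by approximation with smooth data. The term with $\Delta^2S$ is $O(\Lambda^{-2})$.

In $I_1$ we substitute

$$4\,{\rm Re}(\partial_k\bar\psi\,\partial_l\psi)=4\partial_ku\,\partial_lu+\rho\, v_kv_l,$$

with ${\bf v}={\bf j}/\rho$ where $\rho>0$ and ${\bf v}=0$ elsewhere. The velocity terms combine into

$$\tfrac12\iint\rho(x)\rho(y)\,\partial_k\partial_lS(x-y)\,[v_k(x)-v_k(y)]\,[v_l(x)-v_l(y)]\ge0 .$$

Since $T[\chi_yu]=\int\chi_y^2|\nabla u|^2-\int\rho\,\chi_y\Delta\chi_y$, we obtain

$$I_1\ge4\int\rho(y)\,T[\chi_yu]\,dy-C\Lambda^{-2}.$$

In $I_2$ we use Taylor's formula and the bounds on the Hessian. They show that

$$\big|\nabla S(x-y)-\nabla S(z-y)-\chi_y(x)^2\chi_y(z)^2(x-z)\big|\le \eta_\Lambda(x-y)\,|x-z|+\frac{C|x-z|^2}\Lambda,$$

and that $|\Delta S(x-y)-3\chi_y(x)^4|\le3\eta_\Lambda(x-y)$. Here $\eta_\Lambda(x)=2\Lambda/|x|$ for $|x|>\Lambda$, and $\eta_\Lambda=0$ otherwise.

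The functions $r|\nabla Y_1|$ and $r^2|\nabla Y_1|$ are in $L^2$, so their convolutions with $\rho$ are bounded. Moreover $x\cdot\nabla Y_1=-(1+r)Y_1$. Hence

$$I_2\ge-2\int\rho(y)\,W_L[\chi_yu]\,dy-\frac C\Lambda-C E_\Lambda,\qquad 
E_\Lambda=\iint\eta_\Lambda(x-y)\,\rho(y)\,(\rho+\rho^2)(x).$$

The assumption on the number of atoms enters now. Since $\|\chi_yu\|^2\le n<n[L]$, the definition of $n[L]$ and Sobolev's inequality give

$$4T[\chi_yu]-2W_L[\chi_yu]\ge4\Big(1-\frac n{n[L]}\Big)T[\chi_yu]\ge c\int_{|x-y|<1}\rho(x)\,dx .$$

With ${\cal P}(t)=\iint_{|x-y|<1}\rho(x)\rho(y)$, we have shown that

$$c\,{\cal P}\le\dot I+C/\Lambda+CE_\Lambda .$$

We average this over $0\le t\le\bar t$ and $0\le\ln\Lambda\le B$. Because $\int_1^\infty\eta_\Lambda(x)\,d\Lambda/\Lambda\le2$ for every $x$, the result is

$$\frac1{\bar t}\int_0^{\bar t}{\cal P}\,dt\le C\Big(\frac{e^B}{\bar t}+\frac1B\Big).$$

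Letting $\bar t\to\infty$ and then $B\to\infty$ shows that $\cal P$ has zero time average.

Now divide space into cubes $\Omega$ of side $1/2$. On each cube,

$$\|\psi\|_{L^2(\Omega)}\le{\cal P}^{1/4},\qquad \|\psi\|_{L^4(\Omega)}^4\le C\|\psi\|_{L^2(\Omega)}\|\psi\|_{H^1(\Omega)}^3 .$$

Summing over the cubes, we see that $X(t)=\|\psi(t)\|_{L^4}$ obeys $X^8\le C{\cal P}^{1/2}$. Thus $X^8$ also has zero time average.

*Decay on average implies free expansion.* Let ${\cal N}=(K*\rho)\psi$. Since $K$ is a finite measure,

$$\|{\cal N}\|_{L^1}\le C,\qquad \|{\cal N}\|_{L^{4/3}}\le CX^3,\qquad \|{\cal N}\|_{W^{1,4/3}}\le CX^2\|\psi\|_{W^{1,4}} . \tag{14}$$

The free wave $e^{it\Delta}\psi(0)$ belongs to $L^8_tL^4_x$, by the Strichartz and Sobolev inequalities.$^{13}$ Given $\epsilon>0$, we can therefore choose $t_0$ large, with $t_1=t_0-\epsilon^{-8}>0$, so that

$$\|X\|_{L^8(t_1,t_0)}<\epsilon,\qquad\|e^{it\Delta}\psi(0)\|_{L^8((t_0,\infty);L^4)}<\epsilon .$$

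For $t\ge t_0$ we split Duhamel's formula as

$$\psi(t)=e^{it\Delta}\psi(0)+\psi_1(t)+i\int_{t_1}^te^{i(t-s)\Delta}{\cal N}(s)\,ds,$$

where $\psi_1$ is the contribution of $0<s<t_1$. This contribution equals $e^{i(t-t_1)\Delta}\psi(t_1)-e^{it\Delta}\psi(0)$, so it is bounded in $L^2$. The dispersive estimate and Eq. (14) give $\|\psi_1\|_{L^\infty}\le C(t-t_1)^{-1/2}$. By interpolation $\|\psi_1\|_{L^4}\le C(t-t_1)^{-1/4}$, whose $L^8$ norm on $t>t_0$ is at most $C\epsilon$.

The last term has $L^4$ norm at most $C\int_{t_1}^t(t-s)^{-3/4}X(s)^3ds$. The Hardy–Littlewood–Sobolev inequality then shows that $U(t)=\|X\|_{L^8(t_0,t)}$ satisfies

$$U\le C\epsilon+C(\epsilon+U)^3 .$$

As $U$ is continuous and $U(t_0)=0$, for small $\epsilon$ it remains $O(\epsilon)$ for all times.

The last bound in Eq. (14) and the Strichartz estimate for the pair $(8/3,4)$ now give $\psi\in L^{8/3}_tW^{1,4}_x$ and ${\cal N}\in L^{8/5}_tW^{1,4/3}_x$ on $(t_0,\infty)$. Consequently $e^{-it\Delta}\psi(t)$ converges in $H^1$. This proves the theorem and completes the proof of Eqs. (1) and (2).

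We close with the limits of these results. The estimate of 234 atoms lies inside the window (1), and any self-bound ⁷Li cloud of at most 243 atoms has positive energy, so it can only be metastable. We have not located the thresholds inside the window, and we have not proved that $N_d=N_s$. All statements refer to the GP equation, which neglects quantum depletion and recombination losses.
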